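# The number of clusters in misspecified Dirichlet and Pitman–Yor mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Dirichlet process mixture allocates $n$ observations to the boxes of a Bernoulli sieve, and the posterior law of the number $K_n$ of occupied boxes is often used to count subpopulations. It has been predicted that $K_n$ diverges under any misspecification of the kernel. We prove that $K_n$ instead stays bounded in probability whenever the gradient function of the best approximating mixture has finitely many maxima, each of finite order. This holds for all Dirichlet and Pitman–Yor priors, and for every prior on the concentration parameter of a Dirichlet process. For one-parameter exponential families on a compact interval and light-tailed data, the Dirichlet posterior of $K_n$ is tight if and only if the model is misspecified. Under a nondegeneracy condition we identify the limit law. It is a shifted Poisson law for Dirichlet mixtures, a shifted negative binomial law for Pitman–Yor mixtures, and a point mass under the usual priors on the concentration parameter. The proof has two ingredients. The first is a comparison of occupied boxes with large frequencies, adapted from work of Alsmeyer, Iksanov and Marynych. The second is an exponential change of measure defined by the nonparametric maximum likelihood estimator.

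## 1 Introduction

### 1.1 Mixture models as occupancy schemes

Let $\Theta\subset\mathbb R^d$ be a product of nondegenerate closed intervals, bounded or not. Let $(f_\theta)_{\theta\in\Theta}$ be strictly positive probability densities with respect to a measure $\mu$, and let $H$ be a probability measure on $\Theta$ with a Lebesgue density. For a measure $G$ we write $G(g)=\int g\,dG$ and $|G|=G(1)$, and we put $p_G(x)=\int f_\theta(x)\,G(d\theta)$.

Fix $\sigma\in[0,1)$ and $\alpha>-\sigma$. Take independent variables $W_l\sim\text{beta}(\alpha+l\sigma,1-\sigma)$ and $\vartheta_l\sim H$, $l\in\mathbb N$. In the *Pitman–Yor mixture*, each of $n$ balls falls into box $l$ with probability $W_1\cdots W_{l-1}(1-W_l)$. If ball $i$ is in box $l$, then $X_i$ is drawn from $f_{\vartheta_l}$. The case $\sigma=0$ is the *Dirichlet process mixture*, whose allocation rule is a Bernoulli sieve.

Occupied boxes are called *clusters*. Let $K_{n,r}$ be the number of clusters of size $r$, and $K_n=\sum_rK_{n,r}$. By Pitman's sampling formula [17], the posterior probability of a partition $\mathfrak p$ of $\{1,\dots,n\}$ with $|\mathfrak p|$ blocks is proportional to $v_{|\mathfrak p|}\,\omega(\mathfrak p)$, where

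$$v_t=\prod_{i=1}^{t-1}(\alpha+i\sigma),\qquad \omega(\mathfrak p)=\prod_{I\in\mathfrak p}(1-\sigma)_{|I|-1}\int\prod_{i\in I}f_\theta(X_i)\,H(d\theta),\tag{1}$$

and $(x)_r=x(x+1)\cdots(x+r-1)$. We denote the posterior by $\Pi_n$. For $\sigma=0$ we also consider the model in which $\alpha$ has a prior $\pi$ on $(0,\infty)$.

From now on the data $X_1,X_2,\dots$ are i.i.d. with a law $Q$ that need not belong to the model. The symbols $\mathbb P$ and $O_{\mathbb P}$ refer to the data. We say that *$K_n$ is tight* if for each $\varepsilon>0$ there is $t$ such that $\mathbb P\{\Pi_n(K_n>t)>\varepsilon\}\to0$.

### 1.2 The gradient function: a brief review

Given a probability measure $P_*$ on $\Theta$, put

$$a_\theta(x)=\frac{f_\theta(x)}{p_{P_*}(x)},\qquad D(\theta)=\int a_\theta\,dQ,\qquad q=1-D.$$

The function $D$ is Lindsay's *gradient function* [12]. The inequality $D\le1$ is the first-order condition for $P_*$ to maximize the expected log-likelihood $P\mapsto\int\log p_P\,dQ$. Since $P_*(D)=1$, the measure $P_*$ is then carried by the *contact set* $\Theta_0=\{q=0\}$.

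If $Q=p_{P_*}\mu$, then $D\equiv1$. If $D$ is a nonconstant analytic function of one variable, then $\Theta_0$ is discrete. This alternative is familiar from rate-distortion theory [18].

### 1.3 Earlier work and the open question

Miller and Harrison [14, 15] showed that, for fixed $\alpha$, the posterior of $K_n$ does not concentrate at any finite value. An extension to Gibbs-type priors is given in [2], and [20] gives lower bounds for ratios of successive posterior probabilities. For data from a finite location mixture, Ascolani [3] proved that the Dirichlet posterior of $K_n$ lives on the scale $\log n$. Ascolani, Lijoi, Rebaudo and Zanella [4] proved that a prior on $\alpha$ restores consistency for certain kernels of bounded support, and for a Gaussian kernel with constant data.

The discussion in [4] predicts that "even a small amount of misspecification will probably lead the number of clusters to diverge". It points to Cai, Campbell and Broderick [6], who proved divergence in finite mixture models with a prior on the number of components. Their theorem assumes that $Q$ can be approximated arbitrarily well, in Kullback–Leibler divergence, by mixtures of the kernel.

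When such approximation is impossible, contraction rates are available for the density and the mixing measure [8, 10], but these do not control $K_n$. Apart from the constant-data example in [4], we know of no tightness result or limit law for $K_n$ in this case.

## 2 Main results and discussion

We work under the following assumptions.

**(A1)** There is a probability measure $P_*$ on $\Theta$ for which $D\le1$.

**(A2)** The map $\theta\mapsto a_\theta(x)$ is smooth. For every $m\in\mathbb N$ and every compact $\Theta'\subset\Theta$, the Sobolev norm $\|a_\cdot(X_1)\|_{W^{m,2}(\Theta)}$ and the variable $\sup_{\theta\in\Theta'}1/a_\theta(X_1)$ have finite moments of all orders.

**(A3)** The set $\Theta_0=\{\theta_1,\dots,\theta_{k_0}\}$ is finite. In a neighbourhood of $\Theta_0$, the density of $H$ is bounded away from $0$ and $\infty$, and $q\ge c\operatorname{dist}(\cdot,\Theta_0)^\kappa$ for some $c,\kappa>0$.

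Define $\psi(y)=(1-y^\sigma)/\sigma$ if $\sigma>0$, and $\psi(y)=-\log y$ if $\sigma=0$. Put

$$\lambda_r=\frac{(1-\sigma)_{r-1}}{r!}\int D^r\,dH,\qquad\lambda=\sum_{r\ge1}\lambda_r=\int\psi(q)\,dH.$$

Under (A1)–(A3) we have $0<\lambda<\infty$ and $\sigma\lambda<1$. Let $R_n$ be the number of clusters of size greater than $n^{1/5}$, and set

$$\mathcal K_n=\big(R_n,\ (K_{n,r}\mathbf 1_{\{r\le n^{1/5}\}})_{r\ge1}\big).$$

**Theorem 2.1.** *Assume (A1)–(A3).*

*(a) $K_n$ is tight for all $\sigma\in[0,1)$ and $\alpha>-\sigma$. For $\sigma=0$ it is also tight under every prior $\pi$ on $\alpha$.*

*(b) Let $\sigma=0$ and let $\alpha$ be fixed. There are a constant $M$ and data-dependent laws $\varrho_n$ on $\{1,\dots,M\}$ such that the total variation distance between the posterior law of $\mathcal K_n$ and $\varrho_n\otimes\bigotimes_{r\ge1}\mathrm{Poi}(\alpha\lambda_r)$ tends to $0$ in probability.*

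To identify the number of large clusters we add a nondegeneracy condition. Write $P_*=\sum_jw_j\delta_{\theta_j}$, with $w_j>0$ for $j\le k$ and $w_j=0$ for $k<j\le k_0$.

**(A4)** The functions $f_{\theta_1},\dots,f_{\theta_{k_0}}$ are linearly independent modulo $Q$-null sets. Near each $\theta_j$ we have $q(\theta)\asymp\sum_{i=1}^d|\theta^{(i)}-\theta_j^{(i)}|^{\kappa_{ji}}$, with exponents $\kappa_{ji}\in\{1,2\}$.

The second part holds at an interior point where the Hessian of $q$ is positive definite. For $d=1$ it also holds at an endpoint where $q'\ne0$.

**Theorem 2.2.** *Assume (A1)–(A4). The posterior law of $K_n-k$ converges in total variation, in probability, to:*

*(a) the Poisson law with mean $-\alpha\int\log q\,dH$, if $\sigma=0$ and $\alpha$ is fixed;*

*(b) the negative binomial law*

$$j\mapsto\frac{(k+\alpha/\sigma)_j}{j!}\,\chi^{k+\alpha/\sigma}(1-\chi)^j,\qquad\chi=\int q^\sigma dH,$$

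*if $\sigma>0$;*

*(c) the point mass at $0$, if $\sigma=0$ and $\alpha$ has a prior whose support contains $0$.*

*In each case, with posterior probability tending to one, $R_n=k$ and the $k$ large clusters have sizes $n(w_j+o(1))$, $j\le k$.*

For standard kernels, (A1)–(A3) follow from misspecification itself.

**Theorem 2.3.** *Let $H$ have a continuous positive density on $\Theta$.*

*(a) Let $f_\theta(x)=e^{\theta x}/\int e^{\theta y}\mu(dy)$, where $\Theta$ is a compact interval in the interior of the natural parameter space. Suppose that $\int e^{c|x|}Q(dx)<\infty$ for all $c$.*

- *If $Q$ is not of the form $p_P\mu$, then (A1)–(A3) hold.*
- *If $Q=p_P\mu$ for some probability measure $P$ on $\Theta$, then, for $\sigma=0$ and fixed $\alpha$, we have $\Pi_n(K_n\le t)\to0$ a.s. for every $t$.*

*Thus, in a Dirichlet process mixture with fixed $\alpha$, $K_n$ is tight if and only if the model is misspecified.*

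*(b) Let $f_\theta$ be the Gaussian density on $\mathbb R$ with arbitrary mean, and with variance either fixed or ranging over a compact subinterval of $(0,\infty)$. Then (A1)–(A3) hold for every $Q$ with bounded support.*

**Remark 2.4.** The misspecification may be arbitrarily small. Take the kernel $N(\theta,1)$ on $\Theta=[-1,1]$, and $Q=N(0,\tau^2)$ with $\tau<1$. Then $P_*=\delta_0$ and $D(\theta)=e^{-(1-\tau^2)\theta^2/2}$. In the Dirichlet case, $K_n-1$ is asymptotically Poisson with mean $\alpha\lambda$, and $\lambda=-\log(1-\tau^2)+O(1)$ as $\tau\uparrow1$. Under any gamma prior on $\alpha$, $\Pi_n(K_n=1)\to1$ in probability. Hence the prediction quoted in Section 1.3 fails.

Similarly, Theorem 2.2(c) contains the constant-data result [4, Theorem 3] and removes its conditions on $\pi$ other than $0\in\operatorname{supp}\pi$.

**Remark 2.5.** The number $k$ counts the atoms of the best approximating mixture, which need not correspond to real subpopulations. Our results do not cover infinite contact sets, or heavy-tailed data for which (A2) fails. Nor do they cover Gaussian kernels whose variance may be arbitrarily small.

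We now describe the method. Alsmeyer, Iksanov and Marynych [1] study the Bernoulli sieve by conditioning on its frequencies. For fixed $n$, they compare the number of occupied boxes with a counting function of the frequencies, and then analyse that function separately.

We carry out this plan under the posterior, where two things change. The balls are no longer identically distributed. Moreover, the occupied small boxes, an error term in [1], are as numerous as the large boxes, so their law must be found. Section 4 contains the comparison that we need.

The frequencies are the subject of Section 3. We show that their posterior law is that of a Poisson process with *finitely* many large points, reweighted by a factor which is at most one and almost insensitive to small points. Proofs are given in Sections 5 and 6, and two auxiliary lemmas in the Appendix.

## 3 The posterior frequencies

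For $\beta>0$ put $B_n(\beta)=\sum_{\mathfrak p}\beta^{|\mathfrak p|}\omega(\mathfrak p)$, and let $\Pi_n^\beta$ give $\mathfrak p$ the probability $\beta^{|\mathfrak p|}\omega(\mathfrak p)/B_n(\beta)$. By (1), $\Pi_n$ is $\Pi_n^1$ reweighted by $v_{K_n}$. If $\sigma=0$, then $\Pi_n=\Pi_n^\alpha$.

Let $\nu(d\gamma)=\gamma^{-1-\sigma}d\gamma/\Gamma(1-\sigma)$ on $(0,\infty)$. Then

$$\int\gamma^re^{-\gamma}\nu(d\gamma)=(1-\sigma)_{r-1},\qquad\int(e^{-\gamma y}-e^{-\gamma})\,\nu(d\gamma)=\psi(y).\tag{2}$$

We use a classical representation; see [9, 13]. Let $G=\sum_l\gamma_l\delta_{\vartheta_l}$, where the $(\gamma_l,\vartheta_l)$ form a Poisson process with intensity $\beta e^{-\gamma}\nu(d\gamma)H(d\theta)$. Expand $\prod_ip_G(X_i)$ as a sum over allocations of the indices $i$ to atoms. By the multivariate Mecke formula [11] and (2), the terms inducing the partition $\mathfrak p$ have expected sum $\beta^{|\mathfrak p|}\omega(\mathfrak p)$.

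Consequently $\Pi_n^\beta$ can be sampled in two steps. First draw $G$ from its law reweighted by $\prod_ip_G(X_i)$, which we call the *posterior law of $G$*. Then place the balls independently, ball $i$ going to box $l$ with probability

$$\gamma_lf_{\vartheta_l}(X_i)/p_G(X_i).\tag{3}$$

Let $\hat P$ be a finitely supported maximizer of $P\mapsto\prod_ip_P(X_i)$, and let $\hat L$ be the maximum. It exists because, by (A2), the set of vectors $(a_\theta(X_i))_{i\le n}$ is compact once the origin is added. Define

$$b_i(\theta)=\frac{f_\theta(X_i)}{(n+1)p_{\hat P}(X_i)},\qquad\hat D=\sum_{i=1}^nb_i,\qquad\hat q=1-\hat D,\qquad\hat\lambda=\int\psi(\hat q)\,dH.$$

The first-order condition [12] states that $\hat q\ge1/(n+1)$, with equality on the support of $\hat P$.

Put $\varphi(y)=y-1-\log y\ge0$ and

$$y_i(G)=G(b_i),\qquad\Psi(G)=\exp\Big(-\sum_{i=1}^n\varphi(y_i(G))\Big)\le1.$$

Then $\prod_ip_G(X_i)=c_ne^{G(\hat D)}\Psi(G)$, where $c_n=((n+1)/e)^n\hat L$. The factor $e^{G(\hat D)}$ only changes the Poisson intensity. Let $\tilde{\mathbb P}_\beta$ be the law of $G$ when the intensity is

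$$\beta e^{-\gamma\hat q(\theta)}\,\nu(d\gamma)H(d\theta).$$

By (2), the posterior law of $G$ has density $\Psi/\tilde{\mathbb E}_\beta\Psi$ with respect to $\tilde{\mathbb P}_\beta$, and

$$B_n(\beta)=c_ne^{\beta\hat\lambda}\,\tilde{\mathbb E}_\beta\Psi.\tag{4}$$

Call an atom *large* if $\gamma_l>n^{1/4}$, and *small* otherwise. Write $G=G_{\rm b}+G_{\rm s}$ accordingly, and let $\rho$ be the number of large atoms. Put $L=n^{1/100}$ and $\Theta_1=\{q\le1/2\}$. Below, $c$ and $C$ are positive constants that may change from line to line, and $n$ is always large.

**Proposition 3.1.** *Assume (A1)–(A3). There are constants $A,M$ and events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$ on which the following statements hold uniformly.*

*(i) $\|\hat q-q\|_\infty\le n^{-1/5}$, $\ \hat\lambda\to\lambda$, $\ \max_i\|b_i\|_\infty\le2L^2/n$, and $\tilde{\mathbb E}_1\Psi\ge n^{-A}$.*

*(ii) For $\beta=1$, the posterior law of $G$ is within total variation distance $Cn^{-1/10}$ of a law under which $G_{\rm b}$ and $G_{\rm s}$ are independent, $1\le\rho\le M$, and $G_{\rm s}$ has the same distribution as under $\tilde{\mathbb P}_1$.*

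*(iii) For $\beta=1$, outside an event of posterior probability at most $C/n$, there are at most $M$ large atoms, all located in $\Theta_1$, and*

$$|G_{\rm s}|\le n^{1/3},\qquad\min_iy_i(G)\ge\frac1{4L^2},\qquad\sum_i|y_i(G)-1|\le C\sqrt{n\log n}.$$

*(iv) For every $\eta>0$ there is $C_\eta$ such that $B_n(\beta)\le C_\eta e^{(\lambda+\eta)\beta}B_n(1)$ for all $\beta\ge1$.*

**Proposition 3.2.** *Assume (A1)–(A4) and let $\beta=1$. Outside an event of posterior probability $O_{\mathbb P}(n^{-1/10})$, we have $\rho=k$, and the large atoms can be numbered so that $|\gamma_j-nw_j|\le n^{3/4}$ and $q(\vartheta_j)\le Cn^{-1/2}$ for $j\le k$.*

## 4 Occupancy with nonidentical balls: an approximation result

Consider $n$ independent balls, where ball $i$ falls into box $l$ with deterministic probability $p_{il}$. Let $Z_l$ be the number of balls in box $l$, and $m_l=\sum_ip_{il}$ its mean.

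The next result takes the place of [1, Proposition 4.1]. Large boxes are handled by Chebyshev's inequality, as there. For small boxes we use Le Cam's Poisson coupling.

**Proposition 4.1.** *Let $h>0$. Suppose the boxes are divided into $\rho$ boxes with $m_l\ge2h$ and a remaining set $S$. Put $\epsilon_i=\sum_{l\in S}p_{il}$, and let $m_l'\ge0$, $l\in S$, be arbitrary. The scheme can be coupled with independent variables $Y_l\sim\mathrm{Poi}(m'_l)$, $l\in S$, so that, outside an event of probability at most*

$$\frac{2\rho}{h}+\sum_i\epsilon_i^2+\sum_{l\in S}|m_l-m_l'|,$$

*we have $Z_l>h$ for all $l\notin S$ and $Z_l=Y_l$ for all $l\in S$. In particular, the number of occupied boxes is then $\rho+\#\{l\in S:Y_l\ge1\}$.*

*Proof.* Since $\operatorname{Var}Z_l\le m_l$, for $l\notin S$ the event $\{Z_l\le h\}$ has probability at most $4/m_l\le2/h$.

Couple the indicator that ball $i$ falls into $S$ with $N_i\sim\mathrm{Poi}(\epsilon_i)$, so that they differ with probability at most $\epsilon_i^2$. Do this independently for each $i$. Throw $N_i$ new balls into $S$ with probabilities $p_{il}/\epsilon_i$, letting the first one follow ball $i$ if that ball is in $S$. The new counts are independent with laws $\mathrm{Poi}(m_l)$. They equal $(Z_l)_{l\in S}$ if all the couplings succeed.

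Finally, $\mathrm{Poi}(m_l)$ and $\mathrm{Poi}(m_l')$ can be coupled with failure probability at most $|m_l-m_l'|$. ∎

## 5 Proofs for Section 3

*Proof of Proposition 3.1.*

**Step 1: the empirical gradient function.** By (A2) and the Sobolev embedding, $D$ is continuous and vanishes at infinity. Hence $\Theta_1$ is compact, and $q$ is bounded away from zero outside each neighbourhood of $\Theta_0$. Fix an integer $m\ge10\kappa$ and put

$$F(x)=1+\|a_\cdot(x)\|_{C^m(\Theta)}+\sup_{\theta\in\Theta_1}1/a_\theta(x).$$

All moments of $F(X_1)$ are finite.

Let $D_n(\theta)=n^{-1}\sum_ia_\theta(X_i)$ and $\Delta_n=\sqrt n(D_n-D)$. This is a normalized sum of centred i.i.d. elements of each Hilbert space $W^{m',2}(\Theta)$, so $\sup_n\mathbb E\|\Delta_n\|_{C^1}^2<\infty$. Therefore

$$\Omega_n=\Big\{\max_{i\le n}F(X_i)\le L,\ \|\Delta_n\|_\infty\le L\Big\}$$

has probability tending to one. We work on this event.

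Put $u_i=\hat P(a_\cdot(X_i))=p_{\hat P}(X_i)/p_{P_*}(X_i)$. Since $\sum_i\log u_i\ge0$,

$$\frac1n\sum_i\varphi(u_i)\le\hat P(D_n)-1\le Ln^{-1/2}-\hat P(q).\tag{5}$$

In particular $\hat P(\Theta_1)\ge1/2$, so that $1/(2L)\le u_i\le L$. It follows that

$$b_i\le\frac{2L^2}{n}\ \text{ on }\Theta,\qquad b_i\ge\frac1{2nL^2}\ \text{ on }\Theta_1.\tag{6}$$

By (5) and Lemma 7.1, $n^{-1}\sum_i|u_i-1|\le\sqrt2Ln^{-1/4}$. Since $\hat D(\theta)=(n+1)^{-1}\sum_ia_\theta(X_i)/u_i$, we obtain

$$\|\hat q-q\|_\infty\le3L^3n^{-1/4}+Ln^{-1/2}+n^{-1}\le n^{-1/5}.$$

On $\{q\ge n^{-1/10}\}$ we have $\hat q/q\to1$ uniformly. By (A3), the complement of this set has $H$-measure at most $n^{-c}$, and on it $\psi(\hat q)\le-\log\hat q\le\log(n+1)$. Hence $\hat\lambda\to\lambda$ and $\int|\log\hat q|\,dH\le C$.

For $y\le1$ we have $\int_1^\infty e^{-\gamma y}\nu(d\gamma)\le1-\log y$. The same splitting of $\Theta$ then gives three bounds under $\tilde{\mathbb P}_1$:

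- the mean number of atoms with $\gamma>1$ is at most $C$;
- the mean number $\zeta_n$ of large atoms is at most $n^{-c_0}$, for some $c_0>0$;
- the mean number of large atoms outside $\Theta_1$ is at most $3e^{-n^{1/4}/3}$.

**Step 2: a polynomial lower bound.** On the support of $\hat P$ we have $q\le2n^{-1/5}$. So this support lies within distance $Cn^{-1/(5\kappa)}$ of $\Theta_0$.

Apply Carathéodory's theorem near each point of $\Theta_0$. This yields a probability measure $P'=\sum_{l\le N}w_l'\delta_{\theta_l'}$, carried by the support of $\hat P$, which has the same moments of order less than $m$ as $\hat P$ near each such point. Here $N$ is bounded by a constant. By Taylor's formula, $|P'(a_\cdot(X_i))-u_i|\le CLn^{-2}$ for all $i$.

Consider the event that $G$ has exactly $N$ atoms with $\gamma>1$, that these can be numbered so that

$$nw_l'+1<\gamma_l<nw'_l+2,\qquad|\vartheta_l-\theta_l'|\le n^{-2},\tag{7}$$

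and that all other atoms have total mass at most $3$. On this event $G(a_\cdot(X_i))=nu_i+O(L)$. Thus $y_i(G)=1+O(L^2/n)$ and $\Psi(G)\ge1/2$.

The Lipschitz constant of $\hat q$ is at most $CL^2$, so $\hat q(\vartheta_l)\le2/n$ in (7). Each of the $N$ regions in (7) therefore has intensity at least $cn^{-2-2d}$. The atoms with $\gamma\le1$ have mean total mass at most $1/\Gamma(2-\sigma)<3/2$. By Markov's inequality and the first bound at the end of Step 1, the event has probability at least $cn^{-(2+2d)N}$. This completes the proof of (i).

**Step 3: removing the small atoms.** Choose $M\ge k_0$ with $c_0(M+1)>A+2$. Let $\mathcal A$ be the event that $\rho\le M$ and all large atoms lie in $\Theta_1$. Let $\mathcal B=\{|G_{\rm s}|\le n^{1/3}\}$.

We have $\tilde{\mathbb P}_\beta(\rho>M)\le(\beta\zeta_n)^{M+1}$. The exponential formula for Poisson processes gives $\tilde{\mathbb E}_\beta\exp(n^{-1/4}|G_{\rm s}|)\le e^{3\beta}$. Together with Step 1, these bounds yield

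$$\tilde{\mathbb P}_\beta\big((\mathcal A\cap\mathcal B)^c\big)\le n^{-A-1},\qquad1\le\beta\le\log^2n.\tag{8}$$

Suppose that $\mathcal A\cap\mathcal B$ occurs and $\max\{\Psi(G),\Psi(G_{\rm b})\}\ge n^{-A-1}$. By Lemma 7.1, the bound

$$\sum_i|y_i-1|\le C\sqrt{n\log n}\tag{9}$$

holds for one of $G$ and $G_{\rm b}$. It then holds for both, because $\sum_iG_{\rm s}(b_i)\le n^{1/3}$.

In particular $G_{\rm b}(\hat D)=\sum_iy_i(G_{\rm b})\sim n$. As $1/3\le\hat D\le1$ on $\Theta_1$, we get $n/2\le|G_{\rm b}|\le4n$. By (6),

$$y_i(G)\ge y_i(G_{\rm b})\ge\frac1{4L^2},\qquad G_{\rm s}(b_i)\le2L^2n^{-2/3}.\tag{10}$$

Since $\varphi'(y)=(y-1)/y$, the mean value theorem now gives

$$\Big|\log\frac{\Psi(G)}{\Psi(G_{\rm b})}\Big|\le8L^4n^{-2/3}\big(C\sqrt{n\log n}+n^{1/3}\big)\le n^{-1/10}.$$

Define $\Psi_{\rm b}=\Psi(G_{\rm b})\mathbf 1_{\mathcal A}\mathbf 1_{\{n/2\le|G_{\rm b}|\le4n\}}$, which is a function of $G_{\rm b}$ alone. Using (8) and $\Psi\le1$, we conclude that

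$$\tilde{\mathbb E}_\beta|\Psi-\Psi_{\rm b}|\le2n^{-1/10}\,\tilde{\mathbb E}_\beta\Psi_{\rm b}+2n^{-A-1},\qquad1\le\beta\le\log^2n.\tag{11}$$

**Step 4: conclusion.** By (i) and (11), $\tilde{\mathbb E}_1\Psi_{\rm b}\ge n^{-A}/2$. Hence (ii) holds for the law with density $\Psi_{\rm b}/\tilde{\mathbb E}_1\Psi_{\rm b}$ with respect to $\tilde{\mathbb P}_1$.

By (i) and (8), the event $\mathcal A\cap\mathcal B\cap\{\Psi(G)\ge n^{-A-1}\}$ has posterior probability at least $1-2/n$. So (9) and (10) give (iii).

Conditioning on $\rho$ gives

$$\tilde{\mathbb E}_\beta\Psi_{\rm b}=e^{-\beta\zeta_n}\sum_{j=1}^M\beta^jJ_j,\tag{12}$$

where the $J_j\ge0$ do not depend on $\beta$. By (11) and (12), $\tilde{\mathbb E}_\beta\Psi\le C\beta^M\tilde{\mathbb E}_1\Psi$ for $1\le\beta\le\log^2n$. For $\beta>\log^2n$ we have $\tilde{\mathbb E}_\beta\Psi\le1\le n^A\tilde{\mathbb E}_1\Psi$, and $n^A\le e^{\eta\beta/2}$. Now (iv) follows from (4) and $\hat\lambda\to\lambda$. ∎

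*Proof of Proposition 3.2.* By Proposition 3.1(ii), it suffices to consider the law with density proportional to $\Psi_{\rm b}$. As in Rousseau and Mengersen [19], we compare the volumes of configurations with and without surplus atoms.

Let $G$ be a measure on $\Theta_1$ with $n/2\le|G|\le4n$. Put

$$s_i=n^{-1}G(a_\cdot(X_i)),\qquad\ell_n(G)=n-|G|+\sum_i\log s_i.$$

Then $\Psi(G)e^{-G(\hat q)}$ equals $e^{\ell_n(G)}$ times a factor that does not depend on $G$. So, up to a factor common to all $j$, the number $J_j$ in (12) equals

$$J_j'=\frac1{j!}\int\exp\Big(\ell_n\Big(\sum_{l\le j}\gamma_l\delta_{\vartheta_l}\Big)\Big)\prod_{l\le j}\nu(d\gamma_l)H(d\vartheta_l).$$

The integral is over $\gamma_l>n^{1/4}$, $\vartheta_l\in\Theta_1$ and $n/2\le\sum_l\gamma_l\le4n$.

**Bounds for $\ell_n$.** Since $P_*(\Delta_n)=0$,

$$\ell_n(G)=-G(q)-\sum_i\varphi(s_i)+n^{-1/2}(G-nP_*)(\Delta_n).\tag{13}$$

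Let $V_1,\dots,V_{k_0}$ be the Voronoi cells of $\theta_1,\dots,\theta_{k_0}$. Define

$$z_j=G(V_j)/n-w_j,\qquad\mathcal E(G)=G(q)+n|z|^2.$$

By (A4), $\operatorname{dist}(\cdot,\Theta_0)^2\le Cq$ on $\Theta_1$. Hence the Cauchy–Schwarz inequality gives, for every Lipschitz function $g$,

$$\Big|(G-nP_*)(g)-n\sum_jz_jg(\theta_j)\Big|\le C\operatorname{Lip}(g)\sqrt{nG(q)}.\tag{14}$$

So the last term of (13) is at most $C\|\Delta_n\|_{C^1}\sqrt{\mathcal E(G)}$ in modulus.

Write $F_i=F(X_i)$. We have $1/(2F_i)\le s_i\le4F_i$, so Lemma 7.1 gives

$$\frac{(s_i-1)^2}{8F_i}\le\varphi(s_i)\le2F_i^2(s_i-1)^2.$$

By (14), $s_i-1$ differs from $\sum_jz_ja_{\theta_j}(X_i)$ by at most $CF_i\sqrt{G(q)/n}$. The matrix with entries $\int a_{\theta_j}a_{\theta_{j'}}F^{-1}dQ$ is positive definite by (A4). The law of large numbers therefore shows that, with probability tending to one and simultaneously for all such $G$,

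$$cn|z|^2-CG(q)\le\sum_i\varphi(s_i)\le C\mathcal E(G).$$

The sum is also nonnegative, so $G(q)+\sum_i\varphi(s_i)\asymp\mathcal E(G)$. With $\xi_n=C\|\Delta_n\|^2_{C^1}=O_{\mathbb P}(1)$, we obtain from (13) that

$$-\xi_n-C\mathcal E(G)\le\ell_n(G)\le\xi_n-c\,\mathcal E(G).\tag{15}$$

**Comparison of volumes.** Put $d_j=\sum_i1/\kappa_{ji}\ge d/2$. By (A3) and (A4), for $\gamma\ge1$,

$$H\big(V_j\cap\{q\le1/\gamma\}\big)\ge c\gamma^{-d_j},\qquad\int_{V_j\cap\Theta_1}e^{-c\gamma q}\,dH\le C\gamma^{-d_j}.\tag{16}$$

Restrict the integral $J_k'$ to $|\gamma_j-nw_j|\le\sqrt n$, $\vartheta_j\in V_j$ and $q(\vartheta_j)\le1/n$ for $j\le k$. There $\mathcal E\le C$, so

$$J_k'\ge ce^{-\xi_n}I_n,\qquad I_n=\prod_{j\le k}n^{-1/2-\sigma-d_j}.$$

The region $\mathcal E>\sqrt n$ contributes at most $Ce^{\xi_n-c\sqrt n}(\log n)^M$ to each $J_j'$, which is negligible.

In the region $\mathcal E\le\sqrt n$ we have $|G(V_i)-nw_i|\le n^{3/4}$ for every $i$. Hence each cell $V_i$ with $i\le k$ contains an atom of mass at least $nw_i/(2M)$. In particular $j\ge k$. Select one such atom in each of these cells, which can be done in at most $M^k$ ways.

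Fix the other atoms and integrate the upper bound in (15) over the selected ones. The mass of the selected atom in $V_i$ contributes at most $Cn^{-1-\sigma}\sqrt n$. By (16), its location contributes at most $Cn^{-d_i}$. Each of the $j-k$ other atoms then contributes at most

$$C\int_{n^{1/4}}^\infty\gamma^{-1-d/2}\,d\gamma\le Cn^{-1/8}.$$

Thus $J_j'/J_k'=O_{\mathbb P}(n^{-1/8})$ for all $j\ne k$. If $j=k$ and $\mathcal E\le\sqrt n$, then each of $V_1,\dots,V_k$ contains exactly one atom, and the stated bounds follow. ∎

## 6 Proofs for Section 2

Let $\varrho_n^1$ be the law of $\rho$ under the approximating law of Proposition 3.1(ii).

**Lemma 6.1.** *Assume (A1)–(A3). The following statements hold uniformly on $\Omega_n$.*

*(i) The total variation distance between the law of $\mathcal K_n$ under $\Pi_n^1$ and $\varrho_n^1\otimes\bigotimes_r\mathrm{Poi}(\lambda_r)$ tends to $0$. Moreover, $K_n\ge\rho$ outside an event of posterior probability $Cn^{-1/5}$.*

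*(ii) For every $\eta>0$ there is $C_\eta$ such that $\Pi_n^1(K_n=t)\le C_\eta(\lambda+\eta)^t/t!$ for all $t$.*

*Proof.* (i) Condition on a measure $G$ with the properties in Proposition 3.1(iii). By (3), $p_{il}=\gamma_lb_i(\vartheta_l)/y_i(G)$. Hence

$$\Big|\frac{m_l}{\gamma_l}-\hat D(\vartheta_l)\Big|\le\sum_ib_i(\vartheta_l)\frac{|y_i(G)-1|}{y_i(G)}\le CL^4\sqrt{\frac{\log n}{n}}.\tag{17}$$

In particular, each large atom has $m_l\ge n^{1/4}/4$.

Apply Proposition 4.1 with $h=n^{1/5}$, with $S$ the set of small atoms, and with $m_l'=\gamma_l\hat D(\vartheta_l)$. Here $\epsilon_i\le8L^4n^{-2/3}$. The three error terms are at most

$$2Mn^{-1/5},\qquad64L^8n^{-1/3},\qquad CL^4n^{-1/6}\sqrt{\log n},$$

and all tend to zero. The first alone bounds the probability that some large box is empty, which gives the second assertion.

Now replace the law of $G$ by the approximating law. By the marking theorem [11], the counts $\#\{l\in S:Y_l=r\}$, $r\ge1$, are independent of each other and of $\rho$. They are Poisson with means

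$$\lambda_{n,r}=\frac1{r!}\int\hat D^r\,dH\int_0^{n^{1/4}}\gamma^re^{-\gamma}\nu(d\gamma).$$

We have $\lambda_{n,r}\to\lambda_r$ for each $r$, and $\sum_r\lambda_{n,r}\le\hat\lambda\to\lambda$. By Scheffé's lemma, $\sum_r|\lambda_{n,r}-\lambda_r|\to0$. In particular, the probability that some $Y_l$ exceeds $n^{1/5}$ tends to zero. This proves (i).

(ii) We have $\Pi_n^1(K_n=t)\le\beta^{-t}B_n(\beta)/B_n(1)$. For large $t$, apply Proposition 3.1(iv) with $\eta/2$ in place of $\eta$ and $\beta=t/(\lambda+\eta/2)$, and use Stirling's formula. Small values of $t$ are covered by enlarging $C_\eta$. ∎

*Proof of Theorem 2.1.*

**Fixed $\alpha$.** Choose $\eta$ with $\sigma(\lambda+\eta)<1$. Then $\sum_tv_t(\lambda+\eta)^t/t!<\infty$. By Lemma 6.1(ii), $v_{K_n}$ is uniformly integrable under $\Pi_n^1$. Its mean is bounded away from zero, because $K_n$ is tight and each $v_t$ is positive. The same is true under the product law in Lemma 6.1(i).

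Hence tightness, negligibility of events and the total variation approximation all survive reweighting by $v_{K_n}$. For $\sigma=0$ the weight is proportional to $\alpha^{K_n}$. It preserves independence and turns $\mathrm{Poi}(\lambda_r)$ into $\mathrm{Poi}(\alpha\lambda_r)$. This proves (b), and (a) for fixed $\alpha$.

**Random $\alpha$.** Let $\sigma=0$. Given $\alpha$, the marginal likelihood is

$$\mathsf m_n(\alpha)=\frac{B_n(\alpha)}{(\alpha)_n}=E\prod_ip_P(X_i),$$

where $P$ is a Dirichlet process with parameter $\alpha H$. By the inequality of arithmetic and geometric means,

$$\prod_ip_P(X_i)\le e\hat Le^{-nP(\hat q)}\le e\hat L\big(1+nP(\hat q)/\alpha\big)^{-\alpha}.$$

The Cifarelli–Regazzini identity [7] states that $E(1+P(g))^{-\alpha}=\exp(-\alpha\int\log(1+g)\,dH)$ for $g\ge0$. Since $\alpha\log(1+y/\alpha)$ increases with $\alpha$, we obtain

$$\mathsf m_n(\alpha)\le e\hat L\big(\alpha_1e^{\hat\lambda}/n\big)^{\alpha_1}\qquad\text{for all }\alpha\ge\alpha_1>0.\tag{18}$$

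On the other hand, $B_n(\alpha)/B_n(1)$ is the mean of $\alpha^{K_n}$ under $\Pi_n^1$. By Lemma 6.1(ii), uniformly for $\alpha$ in compact subsets of $(0,\infty)$,

$$\mathsf m_n(\alpha)\asymp n^{-\alpha}B_n(1)/\Gamma(n).\tag{19}$$

By (4) and Proposition 3.1(i), $B_n(1)/\Gamma(n)\ge cn^{-A}\hat L$. Hence $\int\mathsf m_n\,d\pi\ge n^{-C}\hat L$. By (18), for a large enough $\alpha_1$ the posterior probability of $\{\alpha\ge\alpha_1\}$ tends to zero.

The law of $K_n$ under $\Pi_n^\alpha$ is stochastically increasing in $\alpha$, because it has a monotone likelihood ratio. So tightness follows from the case of the fixed value $\alpha_1$. ∎

*Proof of Theorem 2.2.* By Proposition 3.2 and Lemma 6.1(i), the law of $K_n-k$ under $\Pi_n^1$ converges to $\mathrm{Poi}(\lambda)$, and

$$\Pi_n^1(K_n<k)=O_{\mathbb P}(n^{-1/10}).\tag{20}$$

By (17) and Proposition 3.2, the $j$th large box has mean occupancy $n(w_j+o(1))$. Chebyshev's inequality gives the assertion on cluster sizes under $\Pi_n^1$.

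Reweighting as in the previous proof preserves that assertion. It yields a limit law for $K_n-k$ with weights proportional to $v_{k+j}\lambda^j/j!$. For $\sigma=0$ this is the law in (a). For $\sigma>0$ we have $v_{k+j}/v_k=\sigma^j(k+\alpha/\sigma)_j$ and $\sigma\lambda=1-\chi$, which gives (b).

For (c), fix $\delta\in(0,1/10)$. Some compact subset of $(0,\delta/2]$ has positive $\pi$-measure. So (19) gives

$$\int\mathsf m_n\,d\pi\ge cn^{-\delta/2}B_n(1)/\Gamma(n).\tag{21}$$

By (18), (19) and (21), the posterior probability of $\{\alpha\ge\delta\}$ tends to zero. Stochastic monotonicity and (a) then give

$$\Pi_n(K_n>k)\le1-e^{-\delta\lambda}+o_{\mathbb P}(1).$$

Next, $\alpha^t/(\alpha)_n\le\Gamma(t)/\Gamma(n)$ for all $\alpha>0$ and $1\le t\le n$. By (20) and (21),

$$\Pi_n(K_n<k)\le Cn^{\delta/2}\,\Pi_n^1(K_n<k)\to0$$

in probability. Letting $\delta\downarrow0$ proves (c).

Finally, $\Pi_n$ and $\Pi_n^1$ agree conditionally on $\{K_n=k\}$, and $\Pi_n^1(K_n=k)\to e^{-\lambda}>0$. So the assertion on cluster sizes holds in case (c) as well. ∎

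*Proof of Theorem 2.3.* Assumptions (A1)–(A3) are verified in Lemma 7.2. It remains to prove divergence in (a) when $Q=p_{P_0}\mu$ and $\sigma=0$.

Write the Poisson process of Section 3 with $\beta=\alpha$ as the superposition of two independent copies with $\beta=\alpha/2$. This gives

$$\frac{B_n(\alpha)}{B_n(\alpha/2)}=E\prod_{i=1}^n\Big(1+\frac{p_{G'}(X_i)}{p_G(X_i)}\Big).\tag{22}$$

Here $G$ has its posterior law for $\beta=\alpha/2$, and $G'$ is an independent gamma process with parameter $\alpha H/2$. The total mass of a gamma process is independent of its normalization. Hence $G=TP$, where $T$ is gamma distributed with shape $n+\alpha/2$, and $P$ follows the Dirichlet mixture posterior with parameter $\alpha/2$.

The set of probability measures on $\Theta$ is weakly compact. The functions $\log p_P(x)$ and $f_\theta(x)/p_P(x)$ are continuous in $(\theta,P)$ and bounded in modulus by $Ce^{C|x|}$. Their empirical means therefore converge a.s., uniformly in $(\theta,P)$.

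The Dirichlet prior has full weak support. So the posterior of $P$ concentrates on every neighbourhood of the set of maximizers of $\int\log p_P\,dQ$. At each maximizer $p_P=p_{P_0}$ $\mu$-a.e., and thus $\int(f_\theta/p_P)\,dQ=1$ for all $\theta$.

Put $x_i=p_{G'}(X_i)/p_G(X_i)$. It follows that, for almost every data sequence, $\sum_ix_i\to|G'|$ and $\sum_ix_i^2\to0$ in probability. By Fatou's lemma, the lower limit of (22) is at least $Ee^{|G'|}$. This is infinite, because $|G'|$ is gamma distributed with rate one. Therefore

$$\Pi_n(K_n\le t)\le2^tB_n(\alpha/2)/B_n(\alpha)\to0\quad\text{a.s.}\qquad∎$$

## 7 Appendix

**Lemma 7.1.** *For $y>0$,*

$$\frac{(y-1)^2}{2\max(1,y)}\le\varphi(y)\le\frac{(y-1)^2}{2\min(1,y)^2}.$$

*If $\sum_{i\le n}\varphi(y_i)\le s\le n$, then $\sum_{i\le n}|y_i-1|\le3\sqrt{ns}$.*

*Proof.* The lower bound follows from $\varphi(y)=\int_1^y(u-1)u^{-1}du$, and the upper bound from $\varphi''(u)=u^{-2}$. Put $\Sigma=\sum_i|y_i-1|$. The lower bound and the Cauchy–Schwarz inequality give $\Sigma^2\le2s(n+\Sigma)$. Hence $\Sigma\le2s+\sqrt{2sn}$, and more precisely $\Sigma\le s+\sqrt{s^2+2sn}\le3\sqrt{ns}$. ∎

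**Lemma 7.2.** *Assumptions (A1)–(A3) hold in Theorem 2.3(a) when $Q$ is not a mixture, and in Theorem 2.3(b).*

*Proof.* (a) The functional $P\mapsto\int\log p_P\,dQ$ is continuous on a weakly compact set, so it has a maximizer $P_*$. Differentiating along $(1-s)P_*+s\delta_\theta$ at $s=0$ gives (A1). The function $1/a_\theta(x)$ and each $\theta$-derivative of $a_\theta(x)$ are bounded by a function of the form $Ce^{C|x|}$, which gives (A2).

The function $D$ is analytic near $\Theta$. If $D\equiv1$, then the measures $Q/p_{P_*}$ and $\mu$ have the same Laplace transform on an interval. They are then equal, so $Q=p_{P_*}\mu$, which is excluded. Hence $q$ has finitely many zeros, each of finite order, and (A3) holds.

(b) Write $\theta=(u,v)$ for the mean and variance, and let $v_{\min}$ be the least admissible variance. Let $I$ be the convex hull of the support of $Q$, and let $P_*$ maximize the expected log-likelihood over measures on $I\times\{v_{\min}\}$. As above, $D\le1$ on this set.

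Moving the mean away from $I$ decreases the kernel at every point of $I$. Hence $D(\cdot,v_{\min})\le1$ on $\mathbb R$. This function is analytic and vanishes at infinity, so it equals $1$ at finitely many points. For $v>v_{\min}$, the function $D(\cdot,v)$ is the convolution of $D(\cdot,v_{\min})$ with a Gaussian density, and is therefore strictly less than $1$. Thus (A1) holds and $\Theta_0$ is finite.

The quantities in (A2) are bounded uniformly in $x\in I$. Finally, Łojasiewicz's inequality [5] states that a function analytic near a compact box is, in modulus, at least a constant times a power of the distance to its zero set in the box. Applied to $q$, this gives (A3). ∎
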